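\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\calclayout

\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cHom}{\mathcal H\mathit{om}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}
\newcommand{\sC}{\mathsf C}\newcommand{\sE}{\mathsf E}
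\newcommand{\sI}{\mathsf I}\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dabs}{\mathsf D^{\mathsf{abs}}}
\newcommand{\Dsg}{\mathsf D^{\mathsf b}_{\mathit{Sing}}}
\newcommand{\coh}{\text{-}\mathsf{coh}}
\newcommand{\lf}{\text{-}\mathsf{coh}_{\mathsf{lf}}}
\newcommand{\inE}{\text{-}\mathsf E}
\newcommand{\bL}{\mathbb L}\newcommand{\bR}{\mathbb R}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\Ups}{\Upsilon}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{lema}{Lemma A}
\newtheorem*{lemb}{Lemma B}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Matrix factorizations for closed subschemes]
{Matrix factorizations for closed subschemes \\ of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

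\begin{abstract}
Efimov and Positselski attached a relative singularity category to any closed subscheme of finite flat dimension, and described it by coherent matrix factorizations when the subscheme is a Cartier divisor. We extend this description to all closed subschemes of finite flat dimension in a Noetherian scheme with enough vector bundles. The place of matrix factorizations is taken by CDG-modules over a curved Leavitt algebra, built from a finite resolution of the structure sheaf. The locally free ones form the kernel of the direct image functor between the absolute singularity categories. In particular, the singularity category of any quotient of a regular ring is a homotopy category of such factorizations. We also determine when the relative singularity category vanishes, and when the locally free factorizations generate the coherent ones.
\end{abstract}

\maketitle
\tableofcontents

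\section*{Introduction}

A \emph{matrix factorization} of an element $w$ of a ring $Q$ expresses multiplication by $w$ as a product of two square matrices, in both orders. Eisenbud \cite{Ei} found that, for a regular local ring $Q$, such pairs describe all high syzygies over $Q/w$. By the work of Buchweitz \cite{Bu} and Orlov \cite{Or1}, their homotopy category is the singularity category of $Q/w$. For the zero locus $Z$ of a section of a line bundle on a singular scheme $X$, Orlov's functor from locally free matrix factorizations to $\Dsg(Z)$ is fully faithful, but need not be an equivalence \cite{Or3}.

Efimov and Positselski \cite{EP} accounted for the difference. For any closed embedding $i\colon Z\to X$ of finite flat dimension they introduced the \emph{relative singularity category} $\Dsg(Z/X)$, the quotient of $\Db(Z\coh)$ by the thick subcategory generated by the image of $\bL i^*$. Their main theorem \cite[Theorem~2.7]{EP} concerns a Cartier divisor in a separated Noetherian scheme with enough vector bundles. It identifies $\Dsg(Z/X)$ with the absolute derived category of coherent matrix factorizations, and the image of Orlov's functor with the kernel of the direct image $\Dsg(Z)\to\Dsg(X)$.

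Comparison theorems of this kind have been extended in two directions. Derived zero loci allow one to treat potentials that divide zero \cite{Pr,BRTV,Pi1}. The zero locus of a regular section of a vector bundle can be traded for a divisor in a projective bundle \cite{Or2,BW,Pi2}. All these results stay within the class of (derived) complete intersections. Outside of it, Chen and Wang \cite{CW1}, generalizing Smith \cite{Sm}, described the singularity category of a finite-dimensional algebra by perfect modules over a DG Leavitt path algebra; see also \cite{CW2} for Artinian rings.

The first aim of this paper is to prove the theorem of Efimov and Positselski in the whole range in which their category is defined. We have to say what a matrix factorization is when there is no potential. Choose a finite locally free resolution $\A$ of $\O_Z$ with a DG-algebra structure, and let $1,a_1,\dots,a_r$ be a local basis of $\A$. Consider the algebra $\B$ generated over $\O_X$ by $x_1,\dots,x_r,y_1,\dots,y_r$ with the relations of Leavitt \cite{Le},
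$$
 y_ix_j=\delta_{ij},\qquad x_1y_1+\dots+x_ry_r=1 .
$$
The differential and the product of $\A$ make $\B$ a curved DG-algebra. Its curvature is $\sum f_ix_i$, where the $f_i$ are the equations of $Z$. For a divisor one has $r=1$, the algebra $\B$ is locally $\O_X[x,x^{-1}]$, and CDG-modules over it are the usual matrix factorizations. Theorem~2.3 says that, for an arbitrary $Z$ of finite flat dimension,
$$
 \Dabs(\B\coh)\simeq\Dsg(Z/X),\qquad
 \Dabs(\B\lf)\simeq\ker\bigl(\Dsg(Z)\to\Dsg(X)\bigr).
$$
No idempotent completion is needed. As far as we know, the description is new even when $X$ is regular and affine, where it applies to every closed subscheme.

Separatedness is not used. Having enough vector bundles serves only to construct $\A$ and to obtain the second equivalence, and it cannot be omitted for either purpose. So the first equivalence holds for Cartier divisors, and for zero loci of regular sections of vector bundles, on all Noetherian schemes. We do not describe $\Dsg(Z/X)$ when no resolution $\A$ exists. One clause of the theorem in \cite{EP}, the symmetry between left and right orthogonal complements, extends to Gorenstein embeddings; we show that it is false in general.

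The method combines two known ideas. One is Positselski's curved Koszul duality for nonaugmented algebras \cite{Po}, which Burke \cite{Bur} applied to resolutions of quotient rings. The other is the passage from a tensor algebra to its Leavitt algebra by inverting the syzygy functor; we take it from \cite{Sm}, \cite{CW1} and the appendix to \cite{CW1} by Keller and Yu Wang. The additional ingredient is a descent statement (Proposition~1.4): coherent CDG-modules over $\B$, and exact triples of them, come globally from the tensor algebra. It gives essential surjectivity and identifies the absolutely acyclic objects.

Our second aim is to decide when the two categories above differ. Call a point of $Z$ \emph{critical} if the conormal space of $Z$ at this point does not inject into the Zariski cotangent space of $X$. We prove that $\Dsg(Z/X)=0$ if and only if there are no critical points. The locally free factorizations generate the coherent ones as a thick subcategory if and only if no critical point specializes to a singular point of $X$. For divisors, related loci were considered by Hirano \cite{Hi} and, inside affine complete intersections, by Pippi \cite{Pi2}. As applications, we answer the question about noncritical functions in \cite[Remark~B.2.1]{EP} (for flat functions over an algebraically closed field), and a locality question from \cite[Remark~1.10]{EP}.

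Section~1 contains the general results about CDG-modules. The main theorem is proved in Section~2, and critical points are the subject of Section~3.

\section{CDG-Modules over Curved Leavitt Algebras}

\subsection{Finite DG-algebras}
Throughout, $X$ is a Noetherian scheme. Sheaves are quasi-coherent, unadorned tensor products are over $\O_X$, and all differentials are $\O_X$-linear of degree~$1$. The letter $\sE$ stands either for the category of coherent sheaves or for that of vector bundles of finite rank. We write $\langle\dots\rangle$ for the thick subcategory generated by a class of objects.

A \emph{CDG-algebra} is a graded algebra with an odd derivation $d$ and an element $h$ of degree~$2$ such that $d^2=[h,-]$ and $dh=0$. A left \emph{CDG-module} is a graded module with a compatible derivation whose square is the action of~$h$. The \emph{absolute derived category} of a class of CDG-modules is the quotient of its homotopy category by the thick subcategory generated by the totalizations of exact triples in this class \cite[Section~1.3]{EP}.

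By a \emph{finite DG-algebra} we mean a DG-algebra $\A$ over $\O_X$ whose components are vector bundles, nonzero in finitely many nonpositive degrees only. It comes with a decomposition of graded sheaves $\A=\O_X\cdot1\oplus\bar\A$, and we require the rank of $\bar\A$ to be nowhere zero. Let $\A\inE$ be the DG-category of bounded left DG-modules with components in $\sE$. Let $\Db(\A\inE)$ be the quotient of $H^0(\A\inE)$ by the acyclic modules. For the two values of $\sE$ we write $\A\coh$ and $\A\lf$. Since $\A$ is nonpositively graded, canonical truncations of DG-modules are DG-modules.

We will use the following standard fact twice.

\begin{lem}
A full triangulated functor $\Phi$ which annihilates no nonzero object is faithful.
\end{lem}

\begin{proof}
Let $\Phi(f)=0$, and let $g$ be the next arrow in a distinguished triangle containing~$f$. Then $\Phi(g)$ has a left inverse, which is of the form $\Phi(r)$. The cone of $rg$ is annihilated by $\Phi$, so $rg$ is invertible and $f=0$.
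\end{proof}

\subsection{The cobar construction}
Let $\V$ be the vector bundle dual to $\bar\A$, graded as follows: if $a_i$ is a local homogeneous basis of $\bar\A$, the dual basis $x_i$ has degrees $|x_i|=1-|a_i|\ge1$. Let $\T$ be the tensor algebra of $\V$, and $\K=\T e\A\simeq\T\ot\A$ the free $\T$-$\A$-bimodule on a generator $e$ of degree~$0$.

Any derivation $d$ of $\T$ of degree~$1$ determines, together with $d_\A$, a derivation $D$ of $\K$ such that $D(e)=\sum x_iea_i$. The equation $D^2(e)=he$ reads
\begin{equation}\label{mc}
 \sum_i d(x_i)ea_i+\sum_{i,j}(-1)^{|x_i|}x_ix_j\,e\,a_ja_i
 +\sum_i(-1)^{|x_i|}x_i\,e\,d(a_i)=he .
\end{equation}
Comparing the coefficients of $e$ and of the $ea_i$, we see that it has a unique solution $(d,h)$, and that $h$ and the $d(x_i)$ lie in $\V\oplus\V^{\ot2}$. The identity $D(D^2e)=D^2(De)$ gives $dh=0$ and $d^2(x_i)=hx_i-x_ih$. Thus $\T$ is a CDG-algebra, and $D^2$ is left multiplication by $h$ on~$\K$.

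For a DG-module $\N$ over $\A$, put $F\N=\K\ot_\A\N$. This is the CDG-module $\T\ot\N$ with the differential
$$
 t\ot n\longmapsto dt\ot n+(-1)^{|t|}\Bigl(t\ot dn+\sum_i tx_i\ot a_in\Bigr).
$$
Let $\T\inE$ be the DG-category of CDG-modules over $\T$ whose underlying graded modules are isomorphic to $\T\ot\N$, for a bounded graded sheaf $\N$ with components in $\sE$. For $\M\in\T\inE$, the reduction $\overline\M=\M/\V\M$ is a bounded complex over $\sE$. One has $\overline{F\N}=\N$.

\subsection{The curved Leavitt algebra}
Let $\U$ be the graded dual of $\V$, with the dual basis $y_i$, so that $|y_i|=-|x_i|$. Let $\cS$ be the tensor algebra of~$\U$. The \emph{Leavitt algebra} $\B$ is generated over $\O_X$ by $\V$ and $\U$, with the relations $y_ix_j=\delta_{ij}$ and $\sum x_iy_i=1$. These do not depend on the basis. We write $\V^p$ and $\U^p$ for $p$-fold products.

The first group of relations alone defines an algebra with the underlying sheaf $\T\ot\cS$. In it, the element $c=1-\sum x_iy_i$ satisfies $y_ic=0=cx_i$, so the ideal generated by $c$ is $\T c\,\cS$. Therefore (cf.\ \cite[Theorem~2.6]{CW1})
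\begin{equation}\label{colim}
 \B=\varinjlim\nolimits_p\T\ot\U^{\ot p}=\varinjlim\nolimits_p\V^{\ot p}\ot\cS,
\end{equation}
where the transition maps insert $\sum x_i\ot y_i$ in the middle. These maps are locally split injective. Hence $\B$ is faithfully flat over $\O_X$, and $\T\ot\N\to\B\ot\N$ is injective for every~$\N$. The relations also show that the multiplication maps $\B\ot\U\to\B$ and $\V\ot\M\to\M$ are bijective, for any $\B$-module~$\M$.

A derivation of $\B$ is determined by its restriction to $\T$. For the derivation $d$, the relations force the formula
$$
 d(y)=-(-1)^{|y|}\,y\sum_j d(x_j)y_j,\qquad y\in\U .
$$
Substitution shows that this formula preserves both relations, so $d$ does extend to~$\B$. The derivation $d^2-[h,-]$ vanishes on $\T$, hence on $\B$. We call the CDG-algebra $(\B,d,h)$ the \emph{curved Leavitt algebra} of~$\A$. Notice that
\begin{equation}\label{du}
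 d(\U)\subset\U+\V\U .
\end{equation}

A \emph{coherent factorization} is a CDG-module over $\B$ whose underlying graded $\B$-module is locally finitely presented. It is \emph{locally free} if it is moreover flat over $\O_X$. The two DG-categories are denoted by $\B\coh$ and $\B\lf$, or uniformly by $\B\inE$. There is a DG-functor
$$
 \Ups\colon\A\inE\longrightarrow\B\inE,\qquad \Ups\N=\B\ot_\T F\N ,
$$
and the underlying graded module of $\Ups\N$ is $\B\ot\N$.

\subsection{Descent to the tensor algebra}
The next result implies in particular that a factorization is locally free if and only if its underlying graded module is locally projective and finitely generated over~$\B$.

\begin{prop}
\textup{(a)} Every object of $\B\inE$ is isomorphic to $\B\ot_\T\M_0$ for some $\M_0\in\T\inE$.\par
\textup{(b)} Every exact triple in $\B\inE$ is obtained by applying $\B\ot_\T-$ to a complex $\M_0'\to\M_0\to\M_0''$ of closed morphisms in $\T\inE$ whose reduction is an exact triple of complexes.
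\end{prop}

\begin{proof}
Let $\M$ be a coherent factorization. A \emph{lattice} in $\M$ is a graded $\cS$-submodule $\P$ which is generated by a bounded coherent graded subsheaf and generates $\M$ over~$\B$. Lattices exist since $X$ is Noetherian. They are bounded above and have coherent components.

By \eqref{colim}, $\M$ is the increasing union of the subsheaves $\V^p\P$. So every coherent subsheaf $\F\subset\M$ satisfies $\U^p\F\subset\P$ for $p\gg0$. In particular, any two lattices coincide in all sufficiently low degrees. Furthermore, the map
\begin{equation}\label{lat}
 \B\ot_\cS\P=\varinjlim\nolimits_p\V^{\ot p}\ot\P\longrightarrow\M
\end{equation}
is bijective, since $\V^{\ot p}\ot\P$ embeds into $\V^{\ot p}\ot\M\simeq\M$.

We claim that $\U\ot\P\to\P$ is bijective in low degrees. The question is local, so let $\M=(\B\ot\E)/\B\R$, where $\E$ is a free graded sheaf of finite rank and $\R$ is a coherent graded subsheaf of $\B\ot\E$. Replacing $\R$ with $\U^p\R$, we may assume that $\R\subset\cS\ot\E$. Put $\P'=(\cS\ot\E)/\cS\R$. The claim holds for finitely generated free $\cS$-modules, hence for the finitely presented module~$\P'$. In particular, each $y_i$ acts injectively on the components of $\P'$ of low degree. The kernel of $\P'\to\B\ot_\cS\P'=\M$ consists of sections annihilated by a power of $\U$, so it vanishes in low degrees. Thus $\P'$ agrees in low degrees with its image, which is a lattice. This proves the claim.

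For $n\gg0$, put $\N_n=(\U\ot\P^{>-n})^{\le-n}$. This is a bounded coherent graded sheaf, and the claim gives
$$
 \P^{\le-n}\simeq\N_n\oplus(\U\ot\P^{\le-n}).
$$
By descending induction on the degree, $\P^{\le-n}\simeq\cS\ot\N_n$. Since $\P^{\le-n}$ is again a lattice, \eqref{lat} yields $\M\simeq\B\ot\N_n$. By faithful flatness, $\N_n$ is locally free whenever $\M$ is.

Set $\M_n=\T\N_n\subset\M$. Then $\M_n\simeq\T\ot\N_n$ and $\B\ot_\T\M_n\simeq\M$. To prove (a), it remains to show that $d(\M_n)\subset\M_n$ for $n\gg0$.

The identity $p=\sum x_iy_ip$ and ascending induction on the degree show that $\P^{>-n}\subset\M_n$. Therefore
$$
 \M_n=\T\U\P^{>-n}\qquad\text{and}\qquad\P^{>-n}\subset\V\U\P^{>-n}\subset\V\M_n .
$$
The subsheaves $\V\M_n$ increase with $n$ and exhaust $\M$.

Let $\F$ be a bounded coherent subsheaf generating $\P$, and choose $s_0\ge1$ such that $\U^{s_0}d(\F)\subset\P$. There is an integer $j_0$ such that, for $j\le j_0$, the sheaf $\P^j$ is locally spanned by products $u_1\cdots u_sf$ with $u_l\in\U$, $f\in\F$ and $s\ge s_0$. Apply the Leibniz rule to such a product. The term containing $df$ lies in $\P$. By \eqref{du} and the inclusion $\U\V\subset\O_X$, so do the terms containing $du_l$ with $l\ge2$. The term containing $du_1$ lies in $\P+\V\U\P^{>j}$. Hence
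$$
 d(\P^j)\subset\P^{j+1}+\V\U\P^{>j}\subset\V\M_n\qquad\text{for }-n<j\le j_0 .
$$
The coherent sheaf $d(\P^{>j_0})$ is also contained in $\V\M_n$ once $n$ is large. For such $n$ we have $d(\P^{>-n})\subset\V\M_n$, and so
$$
 d(\U\P^{>-n})\subset(\U+\V\U)\P^{>-n}+\U\V\M_n\subset\M_n .
$$
As $d(\T)\subset\T$, part (a) follows.

For (b), let $\M'\to\M\to\M''$ be an exact triple. Choose lattices $\P'$, $\P$, $\P''$, in this order, so that each maps into the next one. For $n\gg0$ we obtain a complex $\M'_n\to\M_n\to\M''_n$ in $\T\inE$ inducing the given triple. Its reduction $\N'_n\to\N_n\to\N''_n$ becomes an exact triple after tensoring with~$\B$. By faithful flatness, it is an exact triple itself.
\end{proof}

\subsection{Koszul duality}
Let $\sC\subset H^0(\A\inE)$ be the thick subcategory of DG-modules that are contractible as complexes of sheaves. The following is a bounded, relative form of the duality in \cite[Section~6]{Po}.

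\begin{prop}
The functor $F$ induces an equivalence $H^0(\A\inE)/\sC\simeq H^0(\T\inE)$.
\end{prop}

\begin{proof}
First, an object $\M\in\T\inE$ is contractible whenever $\overline\M$ is. Indeed, extend a contracting homotopy of $\overline\M$ to a $\T$-linear map $s$ on $\M\simeq\T\ot\overline\M$. Then $[d,s]=1-u$ with $u(\M)\subset\V\M$. As $\M$ is bounded below, $u$ is nilpotent in each degree. So the null-homotopic map $1-u$ is invertible. Since $\overline{F\N}=\N$, it follows that $\sC$ is precisely the kernel of~$F$.

The DG-functor $F$ has the right adjoint $G\M=\cHom_\T(\K,\M)\simeq\cHom_{\O_X}(\A,\M)$, with values in bounded below DG-modules. Evaluation at $e$ gives a morphism of complexes of sheaves $\epsilon\colon G\M\to\overline\M$, split surjective in each degree. Let $\C\subset G\M$ be the graded subsheaf of those $f$ for which $f(e)=0$. Then $\ker\epsilon/\C\simeq\V\M$. For $f\in\C$ one has
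$$
 (df)(e)=\sum_i\pm x_if(ea_i).
$$
As $\V\ot\M\to\V\M$ is bijective, the differential induces an isomorphism from $\C$ to $\ker\epsilon/\C$. Thus $\ker\epsilon=\C\oplus d\C$ is contractible, and $G\M\simeq\overline\M\oplus\C\oplus d\C$ as a complex of sheaves. Consequently, for $m\gg0$ the truncation
$$
 G_m\M=\tau_{\le m}G\M\simeq\overline\M\oplus\C^{<m}\oplus d(\C^{<m})
$$
belongs to $\A\inE$, and $\epsilon\colon G_m\M\to\overline\M$ is a homotopy equivalence of complexes.

The reduction of the counit $FG_m\M\to\M$ is $\epsilon$. By the first paragraph, the counit is a homotopy equivalence, so $F$ is essentially surjective. The unit $\eta\colon\N\to G_mF\N$ satisfies $\epsilon\eta=\id$, so its cone lies in~$\sC$. A closed morphism $\psi\colon F\N'\to F\N$ is adjoint to a morphism $\psi'\colon\N'\to G_mF\N$ for $m\gg0$, and $\psi=F(\eta)^{-1}F(\psi')$ in $H^0(\T\inE)$. Hence the functor on the quotient category is full, and Lemma~1.1 applies.
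\end{proof}

\subsection{Localization theorem}
The results of Section~2 rest on the next theorem.

\begin{thm}
For any finite DG-algebra $\A$ over a Noetherian scheme and either value of\/ $\sE$, the functor $\Ups$ induces an equivalence of triangulated categories
$$
 \Db(\A\inE)/\langle\A\ot\E:\E\in\sE\rangle\simeq\Dabs(\B\inE).
$$
\end{thm}

\begin{proof}
Put $\sI=\langle F(\A\ot\E):\E\in\sE\rangle\subset H^0(\T\inE)$. We first show that $\B\ot_\T-$ induces an equivalence
\begin{equation}\label{homot}
 H^0(\T\inE)/\sI\simeq H^0(\B\inE).
\end{equation}

For $\N\in\A\inE$, let $\A\ot\N$ be the DG-module induced from the underlying complex of~$\N$. It is an iterated extension of shifts of the modules $\A\ot\N^j$, so $F(\A\ot\N)\in\sI$. Define $\Omega\N\in\A\inE$ by the exact triple
$$
 0\longrightarrow(\Omega\N)[-1]\longrightarrow\A\ot\N\longrightarrow\N\longrightarrow0 .
$$
Its image under $F$ is split, as a triple of graded $\T$-modules, by $t\ot n\mapsto t\ot1\ot n$. The commutator of this splitting with the differential takes $1\ot n$ to $\sum x_i\ot(a_i\ot n-1\ot a_in)$. Identify $\Omega\N$ with $\U\ot\N$ as a graded sheaf, letting $y_i\ot n$ correspond to $\pm(a_i\ot n-1\ot a_in)$ with a sign depending on $|a_i|$. For the appropriate signs, the connecting morphism becomes
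$$
 \theta\colon F\N\longrightarrow F\Omega\N,\qquad t\ot n\longmapsto\sum_i tx_i\ot y_i\ot n .
$$
It is closed, and its cone is homotopy equivalent to $F(\A\ot\N)[1]\in\sI$.

The map $\B\ot_\T\theta$ is bijective, with the inverse $b\ot y\ot n\mapsto by\ot n$. So $\Ups(\A\ot\N)$ is contractible. Taking $\N=\A\ot\E$, we see that so is $\Ups(\A\ot\E)$, because $\A\ot\E$ is a direct summand of $\A\ot(\A\ot\E)$. Hence the functor \eqref{homot} is well-defined. It is essentially surjective by Proposition~1.4(a).

The iterates of $\theta$ are the transition maps in \eqref{colim}, tensored with $\N$. Therefore $\Ups\N=\varinjlim_pF\Omega^p\N$ as a CDG-module over~$\T$. For $\N'\in\A\inE$, the functor $\Hom_\T(F\N',-)$ preserves filtered inductive limits, since $\N'$ is bounded and coherent. We conclude that
$$
 \Hom_{H^0(\B\inE)}(\Ups\N',\Ups\N)=\varinjlim\nolimits_p\Hom_{H^0(\T\inE)}(F\N',F\Omega^p\N).
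$$
By Proposition~1.5, every object of $H^0(\T\inE)$ has the form $F\N$. The morphisms $\theta$ are invertible modulo $\sI$, so the formula shows that the functor \eqref{homot} is full. If $\Ups\N$ is contractible, it shows that $\theta^p\colon F\N\to F\Omega^p\N$ is null-homotopic for some $p$, and then $F\N$ vanishes modulo~$\sI$. By Lemma~1.1, \eqref{homot} is an equivalence.

In view of Proposition~1.5, it remains to check that the absolutely acyclic factorizations form the thick subcategory generated by the objects $\Ups\N$ with $\N\in\A\inE$ acyclic.

Let $\N$ be acyclic. Its canonical truncations belong to $\A\inE$, and the quotients $\tau_{\le j}\N/\tau_{\le j-1}\N$ belong to $\sC$. The exact functor $\Ups$ takes this finite filtration to a filtration with contractible quotients. So $\Ups\N$ is absolutely acyclic.

Conversely, by Proposition~1.4(b), the totalization of an exact triple in $\B\inE$ has the form $\B\ot_\T\M$, where $\M\in\T\inE$ and $\overline\M$ is acyclic. Choose a homotopy equivalence $F\N\simeq\M$. Then $\N$ is homotopy equivalent to $\overline\M$ as a complex, hence acyclic, and $\Ups\N\simeq\B\ot_\T\M$.
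\end{proof}

\section{Relative Singularity Categories}

\subsection{Models}
Let $i\colon Z\to X$ be a closed embedding of finite flat dimension. Recall that $\Dsg(Z)=\Db(Z\coh)/\Perf(Z)$ and
$$
 \Dsg(Z/X)=\Db(Z\coh)/\langle\bL i^*\Db(X\coh)\rangle .
$$
The functors $\bL i^*$ and $i_*$ preserve perfect complexes. So they induce a functor $i^\circ\colon\Dsg(X)\to\Dsg(Z)$ and its right adjoint $i_\circ$. We say that $X$ has \emph{enough vector bundles} if every coherent sheaf is a quotient of a vector bundle.

A \emph{model} of $Z$ is a finite DG-algebra $\A$ with $\A^0=\O_X$ and $\bar\A=\A^{<0}$, for which $H^0(\A)=\O_Z$ and the other cohomology sheaves vanish. For example, if $Z$ is the zero locus of a regular section of a vector bundle of positive rank, then the Koszul complex is a model. The following construction is well known for rings \cite[Section~2]{Av}.

\begin{lem}
If $X$ has enough vector bundles, then every closed subscheme of finite flat dimension in $X$ has a model.
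\end{lem}

\begin{proof}
Start with $\O_X$. Freely adjoin, in degree $-1$, a vector bundle of positive rank mapping onto the ideal of~$Z$. Then, for $j=1,2,\dots$, freely adjoin in degree $-j-1$ a vector bundle mapping onto the cocycles of degree $-j$. The result is a DG-algebra resolution $\R$ of $\O_Z$ whose components are vector bundles of finite rank. Choose $m\ge2$ not less than the flat dimension of $\O_Z$. Then $\R^{<-m}\oplus d\R^{-m-1}$ is an acyclic DG-ideal, and the quotient by it is a model.
\end{proof}

\subsection{DG-modules over a model}
Let $\Perf(Z,X)\subset\Db(Z\coh)$ be the thick subcategory of complexes whose direct images are perfect on~$X$.

\begin{prop}
Let $\A$ be a model of $Z$.\par
\textup{(a)} Restriction of scalars is an equivalence $\Db(Z\coh)\simeq\Db(\A\coh)$. It identifies the functor $\bL i^*$ with $\A\ot-$.\par
\textup{(b)} If $X$ has enough vector bundles, this equivalence identifies $\Perf(Z,X)$ with $\Db(\A\lf)$, and $\Perf(Z)$ with the thick subcategory generated by the modules $\A\ot\E$ for vector bundles~$\E$.
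\end{prop}

\begin{proof}
Part (a). Canonical truncations define a bounded t-structure on $\Db(\A\coh)$ with the heart $Z\coh$. Restriction of scalars is t-exact and is the identity on the hearts. By \cite[Lemma~1.4]{Be}, such a functor is an equivalence provided that each morphism $\xi\colon\F\to\G[n]$ in the target, with $\F,\G\in Z\coh$ and $n>0$, is annihilated by some monomorphism $\G\to\G'$ in $Z\coh$.

Represent $\xi$ by a closed morphism $\F\to\N[n]$ and a quasi-isomorphism $\G\to\N$ in $\A\coh$. Embed $\N^0/d\N^{-1}$ into an injective quasi-coherent sheaf $\J$ on $X$. By adjunction we obtain a morphism of DG-modules $\N\to\I=\cHom_{\O_X}(\A,\J)$, which is injective on~$H^0$. The composition $\F\to\I[n]$ is adjoint to a morphism of complexes $\F\to\J[n]$, so it is zero.

The complex $\I$ is bounded, lies in nonnegative degrees, and has cohomology in degree $0$ only. Let $\N'\subset\I$ be the image of $\N$. For each $j>0$, in descending order, enlarge $\N'$ by the $\A$-submodule generated by a coherent subsheaf of $\I^{j-1}$ which $d$ maps onto the cocycles of degree $j$ in~$\N'$. This does not change $\N'$ in degrees $\ge j$. We end up with a coherent DG-module $\N'$ having cohomology in degree $0$ only, and $\G'=H^0(\N')$ is the required sheaf.

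The functors $\bL i^*$ and $\A\ot-$ correspond to each other, since both are left adjoint to the forgetful functor to $\Db(X\coh)$.

Part (b). Every $\N\in\A\coh$ is a quotient of $\A\ot\E^\bullet$, where $\E^\bullet$ is a bounded complex of vector bundles whose top degree does not exceed that of~$\N$. Iterating and totalizing, we get a quasi-isomorphism $\P\to\N$ from a bounded above DG-module whose components are vector bundles of finite rank. If $\N$ is perfect over $\O_X$, then for $m\gg0$ this map factorizes through $\tau_{\ge-m}\P$, and the latter belongs to $\A\lf$. So every DG-module that is perfect over $\O_X$ receives a quasi-isomorphism from an object of $\A\lf$. By the calculus of fractions, this proves the first assertion.

A perfect complex $\F$ on $Z$ has a bounded above resolution by restrictions of vector bundles from~$X$. For $m\gg0$, the group $\Hom(\F,\G[m])$ vanishes for all coherent sheaves $\G$ on $Z$. Therefore $\F$ is a direct summand of a silly truncation of this resolution. This proves the second assertion.
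\end{proof}

\subsection{Main theorem}
By Lemma~2.1, parts (a) and (b) below apply to every closed subscheme of finite flat dimension in a Noetherian scheme with enough vector bundles.

\begin{thm}
Let $X$ be a Noetherian scheme, $Z\subset X$ a closed subscheme with a model $\A$, and $\B$ the curved Leavitt algebra of $\A$.\par
\textup{(a)} The functor $\Ups$ induces an equivalence of triangulated categories
$$
 \Dsg(Z/X)\simeq\Dabs(\B\coh).
$$\par
\textup{(b)} Assume that $X$ has enough vector bundles. Then there is a commutative diagram of triangulated functors
$$
\begin{CD}
 \Dabs(\B\lf) @>{\Sigma}>> \Dsg(Z)\\
 @VVV @VVV\\
 \Dabs(\B\coh) @>{\Ups^{-1}}>> \Dsg(Z/X)
\end{CD}
$$
in which $\Sigma$ and the left vertical arrow are fully faithful, and the right vertical arrow is the Verdier localization by the thick subcategory generated by the image of~$i^\circ$. The essential image of $\Sigma$ is the kernel of $i_\circ$, which is the right orthogonal complement to the image of~$i^\circ$.\par
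\textup{(c)} Assume in addition that $\omega=\bR i^!\O_X$ is locally a shift of a line bundle, as it is for any regular embedding. Then the essential image of $\Sigma$ is also the left orthogonal complement to the image of~$i^\circ$.
\end{thm}

\begin{proof}
Part (a) follows from Theorem~1.6 for coherent sheaves and Proposition~2.2(a).

Theorem~1.6 for vector bundles and Proposition~2.2(b) give an equivalence
$$
 \Dabs(\B\lf)\simeq\Perf(Z,X)/\Perf(Z).
$$
The right-hand side is a full subcategory of $\Dsg(Z)$, namely the kernel of $i_\circ$. This defines $\Sigma$. The square commutes because both equivalences come from the same DG-functor~$\Ups$. The right vertical arrow is the stated localization since $\Perf(Z)\subset\langle\bL i^*\Db(X\coh)\rangle$, again by Proposition~2.2(b).

The adjunction $\Hom(i^\circ\E,\F)=\Hom(\E,i_\circ\F)$ shows that the kernel of $i_\circ$ is the right orthogonal complement to the image of $i^\circ$. A Verdier localization is fully faithful on the right orthogonal complement to its kernel. So the left vertical arrow is fully faithful, and (b) is proved.

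Since $i_*\O_Z$ is perfect, one has $\bR i^!\simeq\omega\ot^\bL\bL i^*$. Under the assumption of (c), the functor $\F\mapsto i_\circ(\omega\ot\F)$ is therefore left adjoint to $i^\circ$. Its kernel is that of $i_\circ$, because perfectness is a local property. This proves~(c).
\end{proof}

\begin{cor}
Let $Q$ be a regular Noetherian ring, $I\subset Q$ any ideal, and $B$ the curved Leavitt algebra of a model of $Q/I$. Then $\Dsg(\Spec Q/I)$ is equivalent to the homotopy category of CDG-modules over $B$ whose underlying graded modules are finitely generated and projective.
\end{cor}

\begin{proof}
The ring $Q/I$ has finite flat dimension over $Q$, and $i_\circ=0$. By Proposition~1.4(a), the CDG-modules in question are exactly the locally free factorizations. Exact triples of them split as triples of graded modules, so their totalizations are contractible.
\end{proof}

\subsection{Examples}
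Let $w$ be a section of a line bundle $\L$, and let $\A=(\L^{-1}\to\O_X)$ be its Koszul complex. Then $\V$ is $\L$ placed in degree~$2$, and \eqref{mc} gives $d=0$ and $h=w$. So $\B=\bigoplus_{n\in\mathbb Z}\L^{\ot n}$ is the CDG-algebra $(X,\L,w)$ of \cite[Section~2.2]{EP}, and $\Ups$ extends the functor denoted by the same letter there. A locally free matrix factorization $\M$ is the image under $\Ups$ of the two-term DG-module $\M^{-1}\to\M^0$. If $w$ does not divide zero, it follows that $\Sigma$ is Orlov's cokernel functor, and we recover \cite[Theorem~2.7]{EP}. If $w$ divides zero, Theorem~1.6 still applies and gives the statement for the derived zero locus (cf.\ \cite{BRTV,Pi1}).

For the Koszul complex of two functions $f_1,f_2$, take the basis $a_1$, $a_2$, $a_3=a_1a_2$. Then $|x_1|=|x_2|=2$, $|x_3|=3$, and
$$
 h=f_1x_1+f_2x_2,\quad dx_1=-f_2x_3,\quad dx_2=f_1x_3,\quad dx_3=x_1x_2-x_2x_1 .
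$$

\subsection{Necessity of the assumptions}
Suppose that $X$ is regular and that all its closed subschemes have models. Then every coherent ideal is a quotient of a vector bundle. Any local section of a coherent sheaf $\F$ extends to a morphism into $\F$ from a coherent ideal, so $X$ has enough vector bundles. Thus the assumption of Lemma~2.1 cannot be weakened for regular schemes.

Part (b) of the main theorem fails without enough vector bundles, even for divisors. Let $X$ be the affine plane over a field with the origin doubled, and let $Z=\{uv=0\}$. Then $i_\circ=0$. Vector bundles on $X$ and morphisms between them are pulled back from the plane. So an object of $\A\lf$ is perfect on $Z$ at both origins or at neither. The skyscraper sheaf at one origin is therefore not isomorphic to such an object in $\Dsg(Z)$.

Part (c) fails without the assumption on $\omega$. Let $k$ be a field, and put
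$$
 Q=k[t,a,b]/(t^2),\qquad R=Q/(a,b)^2,\qquad M=Q/(a-t,b).
$$
The $Q$-modules $R$ and $M$ have projective dimension~$2$. The $R$-module $M$ lies in the kernel of $i_\circ$, while $R/t=i^\circ(Q/t)$. We claim that the map $f\colon M\to R/t$, $1\mapsto b$, is nonzero in the singularity category of~$R$.

The normalized bar resolution of $M$ relative to $k[t]/(t^2)$ is free over $R$ on the words in $a$ and $b$. Its differential is
$$
 [u_1|\dots|u_j]\longmapsto u_1[u_2|\dots|u_j]+(-1)^j\varepsilon(u_j)[u_1|\dots|u_{j-1}],
$$
where $\varepsilon(a)=t$ and $\varepsilon(b)=0$. The module $R/t$ has the periodic resolution with all terms $R$ and all maps $t$; let $\xi\in\Ext^1_R(R/t,R/t)$ be its periodicity class. The map $f$ lifts to the chain map taking $[a|\dots|a]$ to $\pm b$ and all other words to zero. So $\xi^jf$ is represented by a cocycle with the value $\pm b$ on $[a|\dots|a]$. Every coboundary takes this word into $a(R/t)$, which does not contain $b$. Hence $\xi^jf\ne0$ for all $j$, and $f$ does not factorize through a perfect complex.

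\section{Critical Points}

\subsection{Local results}
Let $(Q,\m,k)$ be a Noetherian local ring, and let $R=Q/I\ne0$ have finite flat dimension over $Q$. We call $I$ \emph{critical} if the map $I/\m I\to\m/\m^2$ is not injective, that is, if $I\cap\m^2\ne\m I$. In the bounded derived category of finitely generated $R$-modules, let $\sI$ be the thick subcategory generated by derived inverse images from $Q$. Let $\sP$ be the subcategory of complexes that are perfect over $Q$. Both contain $\Perf(R)$.

\begin{lema}
If $I$ is not critical, then a shift of $k$ is a direct summand of $R\ot^\bL_Qk$, and $\sP=\Perf(R)$.
\end{lema}

\begin{proof}
We use induction on the number of generators of $I$; the case $I=0$ is clear. A nonzero ideal of finite projective dimension contains a nonzero-divisor. By prime avoidance, there is a nonzero-divisor $w\in I\setminus\m I$, and then $w\notin\m^2$.

Put $Q'=Q/w$. The complex $Q'\ot^\bL_Qk$ is the cone of $\m/w\m\to Q'$. As $w\notin\m^2$, the submodule $(w)/w\m\simeq k$ is a direct summand of $\m/w\m$, and it maps to zero in $Q'$. So $k[1]$ is a direct summand of $Q'\ot_Q^\bL k$. Hence $R\ot^\bL_{Q'}k[1]$ is a direct summand of $R\ot_Q^\bL k$. In particular, $R$ has finite flat dimension over $Q'$. The ideal $I/w$ is not critical, so the first assertion follows by induction.

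For $P\in\sP$, a shift of $P\ot^\bL_Rk$ is now a direct summand of the bounded complex $P\ot_Q^\bL k$. Thus $P$ is perfect over~$R$.
\end{proof}

For the converse we need some facts from \cite[Sections~6.3 and~10.2]{Av}. The algebra $H_R=\Tor^R_*(k,k)$ is a free graded-commutative algebra with divided powers, functorially in $R$. Put $\pi_2(R)=H_{R,2}/(H_{R,1})^2$. Any linear functional on $\pi_2(R)$, viewed as an element of $\Ext^2_R(k,k)$, acts on $H_R$ as a derivation compatible with divided powers. If the completion $\widehat R$ is the quotient of a regular local ring $(O,\n)$ by an ideal $J'$, then $\pi_2(R)=(J'\cap\n^2)/\n J'$.

We also use the following result, which goes back to Avramov \cite[Chapter ``Divided power algebra'', Section ``Application to complete intersections'']{St}. If $J\subset J'$ are proper ideals in a Noetherian local ring $(O,\n)$, and $O/J'$ has finite flat dimension over $O/J$, then $J/\n J\to J'/\n J'$ is injective. Writing $\widehat Q=O/J$ with $O$ regular and $J\subset\n^2$, we obtain an exact sequence
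\begin{equation}\label{pi}
 0\longrightarrow\pi_2(Q)\longrightarrow\pi_2(R)\longrightarrow(I\cap\m^2)/\m I\longrightarrow0 .
\end{equation}
Here $\pi_2(Q)=J/\n J$ is nonzero if $Q$ is not regular.

\begin{lemb}
If $I$ is critical, then $k\notin\sI$. If moreover $Q$ is not regular, then $k\notin\langle\sI,\sP\rangle$.
\end{lemb}

\begin{proof}
By \eqref{pi}, there are a functional $\chi$ on $\pi_2(R)$ vanishing on $\pi_2(Q)$ and an element $t\in H_{R,2}$ with $\chi(t)=1$. The class $\chi\in\Ext_R^2(k,k)$ acts on $\Tor^R_*(M,k)$ through the second argument, naturally in $M$. It restricts to zero in $\Ext^2_Q(k,k)$. So it acts by zero when $M=R\ot^\bL_QN$, and nilpotently for every $M\in\sI$. Taking $N=k$, we see that $\chi$ annihilates the image $\bar z\in H_R$ of any $z\in H_Q$. Therefore
\begin{equation}\label{chi}
 \chi^n(\bar z\,t^{(n)})=\bar z\qquad\text{for all }n\ge0 .
\end{equation}
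For $z=1$ this shows that $k\notin\sI$.

Suppose that $k\in\langle\sI,\sP\rangle$. In the singularity category of $R$ there are no nonzero morphisms from $\sI$ to $\sP$, by adjunction. So the extensions of objects of $\sP$ by objects of $\sI$ form a triangulated subcategory there, and $k$ is a direct summand of such an extension. Since $\sI$ and $\sP$ contain $\Perf(R)$, we can lift it to a distinguished triangle
$$
 M\longrightarrow k\oplus M'\longrightarrow P\longrightarrow M[1],\qquad M\in\sI,\quad P\in\sP,
$$
in the derived category. Let $f\colon k\to P$ be the first component of the middle arrow. The kernel of $f_*\colon H_R\to\Tor^R_*(P,k)$ is contained in the image of $\Tor_*^R(M,k)$. Hence it is annihilated by some power $\chi^n$.

Choose $m$ such that $\Tor^Q_j(P,k)=0$ for $j>m$. We claim that $f_*(\bar zH_R)=0$ for every $z\in H_{Q,j}$ with $j>m$. Let $Y$ be a Tate resolution of $k$ over $Q$, and put $C=R\ot_QY$. Let $W$ be a Tate resolution of $k$ over $C$; it is also a free DG-algebra resolution of $k$ over $R$. Represent $z$ by a cycle in $k\ot_QY=k\ot_RC$, and consider the composition
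$$
 (k\ot_RC)[j]\overset{z}\longrightarrow k\ot_RC\overset{f}\longrightarrow P\ot_RC=P\ot_QY
$$
in the derived category of DG-modules over $C$. Its source has homology in degrees $\ge j$, and its target in degrees $\le m$. As $C$ lies in nonnegative homological degrees, the composition is zero. Applying $-\ot^\bL_CW$ proves the claim.

Now \eqref{chi} gives $\bar z=0$ for all $z$ of degree greater than $m$. If $Q$ is not regular, then by \eqref{pi} there is $s\in H_{Q,2}$ with a nonzero image in $\pi_2(R)$. All the divided powers of $\bar s$ are nonzero in $H_R$, which is a contradiction.
\end{proof}

\subsection{Comparison theorem}
Let $Z\subset X$ be a closed subscheme of finite flat dimension. A point $z\in Z$, not necessarily closed, is \emph{critical} if the ideal of $Z$ in $\O_{X,z}$ is critical. For a divisor $w=0$ this means that $w\in\m_z^2$. For a regular scheme $X$ it means that $Z$ is singular at $z$.

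\begin{thm}
\textup{(a)} The category $\Dsg(Z/X)$ vanishes if and only if $Z$ has no critical points.\par
\textup{(b)} Assume that $X$ has enough vector bundles, and let $\B$ be the curved Leavitt algebra of a model of $Z$. Then every object of $\Dabs(\B\coh)$ is a direct summand of an object of $\Dabs(\B\lf)$ if and only if $X$ is regular at every specialization of every critical point.
\end{thm}

\begin{proof}
Let $\sS\subset\Db(Z\coh)$ be the thick subcategory generated by the image of $\bL i^*$ in case (a), and by this image together with $\Perf(Z,X)$ in case (b). In both cases the property in question means that $\sS=\Db(Z\coh)$; for (b), this follows from Theorem~2.3.

Assume that the condition on critical points holds. By Noetherian induction and d\'evissage, it suffices to prove that $\O_Y\in\sS$ for an integral closed subscheme $Y\subset Z$, given that $\sS$ contains all complexes supported on proper closed subsets of $Y$. Let $y$ be the generic point of $Y$. If $y$ is critical, we are in case (b), and $X$ is regular along $Y$. So $\O_Y\in\Perf(Z,X)$.

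If $y$ is not critical, then by Lemma~A a shift of $\O_Y$ is a direct summand of $\bL i^*i_*\O_Y$ at $y$, hence over an open neighborhood $U$ of $y$. On complexes supported in $Y$, restriction to $U$ is the Verdier localization by the complexes supported in $Y\setminus U$ (see, e.g., \cite[Section~1.10]{EP}). These belong to $\sS$, and therefore so does $\O_Y$.

Conversely, assume that $\sS=\Db(Z\coh)$. In case (a), localization at any point gives $k\in\sI$, so the point is not critical by Lemma~B. In case (b), suppose that a critical point $y$ specializes to a point $z$ at which $X$ is singular. Localization at $z$ gives $k\in\langle\sI,\sP\rangle$, so $z$ is not critical by Lemma~B. Then $\sP\subset\sI$ at $z$ by Lemma~A. Hence $\sI$ contains the stalk at $z$ of every coherent sheaf on $Z$. Localizing further, we get $k\in\sI$ at $y$, contrary to Lemma~B.
\end{proof}

\begin{rem}
Let $X$ be of finite type over an algebraically closed field, and let $f\colon X\to\mathbb A^1$ be flat. In \cite[Section~B.2.1]{EP}, the function $f$ is called \emph{noncritical} if the absolute derived category of coherent matrix factorizations of $f+g$ on $X\times Y$ vanishes for every function $g$ on every scheme $Y$ of finite type. It is asked there how this relates to the nonvanishing of $df$ in the Zariski cotangent spaces at all closed points. The two conditions are equivalent.

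Indeed, $f+g$ does not divide zero, so Theorems~2.3(a) and~3.2(a) apply. If a function lies in $\m_z^2$ at a point $z$, the same is true at a general closed point of the closure of $z$. So it suffices to look at closed points, where $df\ne0$ implies $d(f+g)\ne0$. For the converse, take $Y$ to be a point.
\end{rem}

\subsection{Nonlocality of local freeness}
Direct summands cannot be omitted in Theorem~3.2(b). Over a field, consider the surface
$$
 X=\{\,v(v-u^2+u)=uw\,\}\subset\Spec k[u,v,w]
$$
with the potential $w$. The divisor $Z=\{w=0\}$ consists of two smooth curves $C_1$ and $C_2$, which meet at $p=(1,0,0)$ and $q=(0,0,0)$. The only critical point is $p$, and the only point of $Z$ at which $X$ is singular is $q$. So every coherent matrix factorization is a direct summand of a locally free one in the absolute derived category.

For $\F\in\Db(Z\coh)$, let $\delta(\F)$ be the difference of the Euler characteristics of $\F$ at the generic points of $C_1$ and $C_2$. This function is additive on triangles, and it vanishes on complexes that are perfect at $p$ or at $q$. Objects of $\langle\bL i^*\Db(X\coh)\rangle$ are perfect at $p$, so $\delta$ is defined on $\Dsg(Z/X)$. Objects of $\Perf(Z,X)$ are perfect at $q$ by Lemma~A. Since $\delta(\O_{C_1})=1$, the coherent matrix factorization $\Ups(\O_{C_1})$ is not isomorphic to a locally free one.

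It is, however, isomorphic to a locally free one over each of the open subsets $X\setminus\{q\}$ and $X\setminus\{p\}$. The former is regular along $Z$, and over the latter the whole category vanishes by Theorem~3.2(a). Thus the property of an object of $\Dabs(\B\coh)$ to belong to $\Dabs(\B\lf)$ is not local. This answers a question in \cite[Remark~1.10]{EP} in the negative; locality up to direct summands is proved in \cite[Section~3.2]{EP}.

\end{document}
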